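\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\cof}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\len}{lh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ult}{Ult}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\Force}{Force}
\newcommand{\ps}{\mathcal P}
\newcommand{\restrict}{{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\HL}{Hamkins--L\"owe}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

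\title[The strength of the Hamkins--L\"owe property]{The Hamkins--L\"owe property is equiconsistent with a Woodin cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A model of set theory has the \HL{} property if it is elementarily equivalent to each of its extensions by a collapse $\col(\omega,\lambda)$. Golshani and Mitchell asked for the consistency strength of this property. We show that it is exactly one Woodin cardinal. In fact, there is a single sentence which is a switch for collapse forcing unless there is an inner model with a Woodin cardinal.
\end{abstract}
\maketitle

\section{Introduction}

The modal logic of forcing is due to Hamkins and L\"owe~\cite{HL}. Given a class $\Gamma$ of forcing notions, one reads $\Diamond\phi$ as saying that $\phi$ holds in some $\Gamma$-extension. Then $\Force(V,\Gamma)$ is the set of modal formulas which hold in $V$ under every substitution of sentences of set theory for their variables. Upper bounds for this set come from \emph{switches}, sentences which can be made true, and can be made false, over every $\Gamma$-extension. In particular, $\Force(V,\Gamma)\subseteq S5$ whenever there are arbitrarily large finite independent families of switches~\cite{HLL}.

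We are concerned with the class $\col$ of collapse forcings. For an infinite cardinal $\lambda$, write $V^\lambda$ for a generic extension of $V$ by $\col(\omega,\lambda)$. By homogeneity, its theory with parameters from $V$ does not depend on the generic. Larger collapses absorb smaller ones, so a sentence is a switch for $\col$ just when it is true in $V^\lambda$ for arbitrarily large $\lambda$ and false in $V^\lambda$ for arbitrarily large $\lambda$. From now on ``switch'' has this meaning. Hamkins and L\"owe asked whether there can be a model whose theory no collapse changes at all; see~\cite{GM} for the history.

\begin{definition}
The \emph{\HL{} property} is the scheme asserting, for each sentence $\phi$, that $\phi\iff V^\lambda\models\phi$ for all infinite cardinals $\lambda$. The \emph{\HL{} property below an inaccessible cardinal} asserts that there is an inaccessible cardinal, together with the same scheme for all $\lambda$ below the least one.
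\end{definition}

The known upper bound is the following theorem, whose proof appears in~\cite{GM}.

\begin{theorem}[Woodin]\label{thm:woodin}
A Woodin cardinal below an inaccessible cardinal yields a countable transitive model of ZFC with the \HL{} property.
\end{theorem}

The known lower bound is far smaller. Golshani and Mitchell~\cite{GM} determined the strength of two weak forms of the property below an inaccessible cardinal. The form for successor cardinals is equiconsistent with $o(\kappa)=\kappa^+$. A form concerning a club of indiscernibles for the core model is equiconsistent with a measure $U$ on $\kappa$ having $\kappa^+$ many $U$-extenders, a hypothesis weaker than $o(\kappa)=\kappa^{++}+1$. By an argument of Welch, the second result gives a lower bound for the full property. They left the exact strength of the full property as their main open question. Our main theorem answers it.

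\begin{theorem}\label{thm:main}
Over ZFC,
\begin{enumerate}
\item the \HL{} property is equiconsistent with the existence of a Woodin cardinal, and so is the scheme asserting that there are no switches;
\item the \HL{} property below an inaccessible cardinal is equiconsistent with the existence of a Woodin cardinal below an inaccessible cardinal.
\end{enumerate}
\end{theorem}

The lower bounds come from a direct implication, which needs neither an inaccessible cardinal nor a satisfaction predicate.

\begin{theorem}\label{thm:switch}
There is a sentence $\psi$ such that ZFC proves: if there is no inner model with a Woodin cardinal, then $\psi$ is a switch.
\end{theorem}

Section~\ref{sec:upper} obtains the upper bounds by applying Woodin's argument to fragments of ZFC. Section~\ref{sec:cof} contains the main new idea. If the core model exists and GCH holds, then the collapse of a singular cardinal $\lambda$ of uncountable cofinality does not erase all trace of that cofinality: an ordinal in $[\cof(\lambda),\lambda)$ is definable without parameters in $V^\lambda$. This gives infinitely many independent switches. The proof uses canonical functions in the manner of Silver~\cite{Silver} and Galvin and Hajnal~\cite{GH}.

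Section~\ref{sec:lower} removes the GCH assumption, by showing that GCH eventually holds if the core model exists and there are no switches. It starts from observations of Welch and of Golshani and Mitchell, and uses the covering analysis of Mitchell, Schimmerling and Steel~\cite{MSS,MS}. Gitik, Schindler and Shelah~\cite{GSS} earlier combined that analysis with pcf theory to control products of successor cardinals, and our use of transitive generators is close to theirs.

\section{Upper bounds for the \HL{} property}\label{sec:upper}

The following argument is Woodin's proof of Theorem~\ref{thm:woodin}, which is related to~\cite{FWW}. The only change is that compactness replaces the extra inaccessible cardinal.

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bounds]
Fix $n\ge2$, and let $T_n$ be ZFC with Separation and Collection restricted to $\Sigma_n$ formulas. For clause~(2), add to $T_n$ that there is an inaccessible cardinal. If $x\le_Ty$ are reals and $L_\alpha[y]\models T_n$, then $L_\alpha[x]\models T_n$. Also $T_n$ is preserved by collapses, which for clause~(2) are taken below the least inaccessible.

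Let $\delta$ be Woodin, with an inaccessible above it for clause~(2), and work in $V^\delta$. Lightface $\Delta^1_2$ determinacy holds there, by a theorem of Woodin \cite[Corollary~6.12]{Neeman}. By reflection, for each real $x$ there is a least ordinal $\alpha(x)$ such that $M_x=L_{\alpha(x)}[x]\models T_n$, and $\alpha(x)$ is countable. For each sentence $\phi$, the set $\{x\mid M_x\models\phi\}$ is $\Delta^1_2$ and Turing invariant, so by Martin's cone theorem it contains or is disjoint from a cone. Hence there is a real $x$ such that $M_y\equiv M_x$ for all $y\ge_Tx$.

Let $g$ be generic over $M_x$ for one of the collapses in question. Then $M_x[g]=L_{\alpha(x)}[y]$ for a real $y\ge_Tx$. This model satisfies $T_n$, so $\alpha(y)\le\alpha(x)$, and $\alpha(x)\le\alpha(y)$ because $x\le_Ty$. Thus $M_x[g]=M_y\equiv M_x$. So $T_n$ is consistent with the required scheme for each $n$, and compactness finishes the proof. Clearly the \HL{} property implies that there are no switches.
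\end{proof}

\section{Recovering a cofinality from the collapse}\label{sec:cof}

In this section and the next we assume that there is no inner model with a Woodin cardinal. By Jensen and Steel~\cite{JS}, the core model $K$ exists and is an iterable extender model. It is defined by the same formula in $V$ and in every set generic extension, and $\lambda^{+K}=\lambda^+$ for every singular cardinal $\lambda$. We use Mitchell--Steel indexing and refer to~\cite{Outline} for fine structure. For a premouse $M$, we write $M|\gamma$ for its passive initial segment of height $\gamma$. Successors and cofinalities without a superscript are those of $V$.

Let $\eta$ be an uncountable regular cardinal of $K$. A \emph{$K$-club} is a closed unbounded subset of $\eta$ which belongs to $K$. We write $X\subseteq^*Y$ if $X\setminus Y$ is bounded in $\eta$. For $0<\gamma<\eta^{+K}$, let $e_\gamma$ be the $K$-least map of $\eta$ onto $\gamma$, and define the canonical function
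\[
f_\gamma(\xi)=f^\eta_\gamma(\xi)=\otp(e_\gamma[\xi])\qquad(\xi<\eta).
\]
Let $f_0=0$. If $\gamma<\gamma'$ then $f_\gamma<f_{\gamma'}$ on a $K$-club, and $f_{\gamma+1}=f_\gamma+1$ on a $K$-club.

The next two definitions make sense in $V$ and in each of its generic extensions.

\begin{definition}
A \emph{code at $\eta$} is a pair $x=(X,c)$ such that
\begin{enumerate}
\item $X$ is cofinal in $\eta$, and $X\subseteq^*D$ for every $K$-club $D$;
\item $c$ is an ordinal valued function on $X\times\eta$ with $c(\xi,\zeta)\le\xi^{+K}$.
\end{enumerate}
For $\alpha<\eta^{+K}$, let $v_x(\alpha)$ be the least $\gamma<\eta^{+K}$ such that
\[
f_\gamma(\xi)>c(\xi,f_\alpha(\xi))\quad\text{for cofinally many }\xi\in X,
\]
and let $v_x(\alpha)=0$ if there is no such $\gamma$. The code $x$ is \emph{maximal} if for every code $y$ at $\eta$ we have $v_y(\alpha)\le v_x(\alpha)$ for all sufficiently large $\alpha<\eta^{+K}$.
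\end{definition}

Such a $\gamma$ exists if and only if $v_x(\alpha)>0$. In that case clause~(1) gives
\begin{equation}\label{eq:value}
\gamma<v_x(\alpha)\iff f_\gamma(\xi)\le c(\xi,f_\alpha(\xi))\text{ for all sufficiently large }\xi\in X.
\end{equation}

\begin{definition}
We define an ordinal $\theta$. Suppose that $\omega_1=\eta^{+K}$ for a cardinal $\eta$ of $K$. If $\eta$ is singular in $K$, let $\theta=\cof^K(\eta)$. If $\eta$ is regular and uncountable in $K$ and there is a maximal code $x$ at $\eta$, let $\theta$ be least such that $\cof^K(v_x(\alpha))=\theta$ for unboundedly many $\alpha<\omega_1$. In all other cases let $\theta=0$. Write $\theta(\lambda)$ for the value of $\theta$ in $V^\lambda$.
\end{definition}

If $x$ and $y$ are both maximal, then $v_x$ and $v_y$ eventually agree. So $\theta$ is defined without parameters.

\begin{theorem}\label{thm:cof}
Let $\lambda$ be a singular strong limit cardinal of uncountable cofinality, and suppose that $2^\nu=\nu^+$ for stationarily many $\nu<\lambda$. Then
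\[
\cof(\lambda)\le\theta(\lambda)<\lambda.
\]
\end{theorem}

The $\omega_1$ of $V^\lambda$ is $\lambda^{+K}$, so this is immediate if $\lambda$ is singular in $K$. We therefore assume that $\lambda$ is regular in $K$, and write $f_\gamma$ for $f^\lambda_\gamma$. Let $\mu=\cof(\lambda)$, and fix a club $S\subseteq\lambda$ of order type $\mu$ consisting of singular strong limit cardinals. Then $\nu^{+K}=\nu^+$ for $\nu\in S$. ``Almost all'' will refer to the club filter on $\lambda$ in $V$.

The first lemma is Silver's argument.

\begin{lemma}\label{lem:bound}
If $\tau(\nu)<\nu^+$ for all $\nu\in S$, then there is $\beta<\lambda^+$ such that $\tau(\nu)<f_\beta(\nu)$ for almost all $\nu$.
\end{lemma}
\begin{proof}
Suppose not, and fix injections $h_\nu\colon\tau(\nu)+1\to\nu$. By Fodor's lemma, for each $\beta<\lambda^+$ there is a stationary $S_\beta\subseteq S$ on which $\nu\mapsto h_\nu(f_\beta(\nu))$ is defined and bounded below $\lambda$. As $\lambda$ is a strong limit, there are only $\lambda$ bounded partial functions from $S$ to $\lambda$. Hence $f_\beta$ and $f_{\beta'}$ agree on a stationary set for some $\beta<\beta'$, which is impossible.
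\end{proof}

\begin{lemma}\label{lem:hull}
Let $z\in K|\lambda^+$, and let $y_\nu\in K|\nu^+$ for $\nu\in S$. There is in $K$ a continuous increasing chain $\seq{H_\xi\mid\xi<\lambda}$ of elementary substructures of $K|\lambda^+$, each of size less than $\lambda$, such that $z,\lambda\in H_0$ and the following hold for almost all $\nu$.
\begin{enumerate}
\item $H_\nu\cap\lambda=\nu$, and the transitive collapse of $H_\nu$ is an initial segment of $K$ containing $y_\nu$.
\item If $\pi_\nu$ is the inverse of the collapse, then $\pi_\nu^{-1}(\gamma)=f_\gamma(\nu)$ for all ordinals $\gamma\in H_\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bound}, there is $\beta<\lambda^+$ such that $z,\lambda\in K|\beta\prec K|\lambda^+$ and $y_\nu\in K|f_\beta(\nu)$ for almost all $\nu$. Take a chain in $K$ with union $K|\beta$. For almost all $\nu$ we have $H_\nu\cap\lambda=\nu$ and $H_\nu\cap\beta=e_\beta[\nu]$. Apply condensation \cite[Theorem~5.1]{Outline} to the levels of $K$ in $H_\nu$ which project to $\lambda$. The ultrapower alternative does not occur, because the cardinal $\nu$ indexes no extender. So the collapse of $H_\nu$ is $K|f_\beta(\nu)$. Clause~(2) holds because $H_\nu\cap\gamma=e_\gamma[\nu]$ for $0<\gamma\in H_\nu$.
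\end{proof}

\begin{lemma}\label{lem:reflect}
\leavevmode
\begin{enumerate}
\item Almost all $\nu$ are regular in $K$.
\item If $\gamma<\lambda^+$, then $f^\nu_{f_\gamma(\nu)}=f_\gamma\restrict\nu$ for almost all $\nu$.
\item If $x=(X,c)\in V$ is a code at $\lambda$, then for almost all $\nu$ its restriction $x\restrict\nu=(X\cap\nu,\,c\restrict(\nu\times\nu))$ is a code at $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(1), apply Lemma~\ref{lem:hull} with $y_\nu$ witnessing the singularity of $\nu$ in $K$ whenever there is such a witness. Then $\pi_\nu(y_\nu)$ would witness that $\lambda$ is singular in $K$. For~(2), take $z=\gamma$ and note that both sides are equal to $\pi_\nu^{-1}(f_\gamma)$.

For~(3), $X\cap\nu$ is cofinal in $\nu$ for almost all $\nu$. Suppose that for stationarily many $\nu$ there is a $K$-club $y_\nu\subseteq\nu$ with $X\cap\nu\not\subseteq^*y_\nu$. Apply Lemma~\ref{lem:hull}, and let $D$ be the $K$-club $\{\xi\mid H_\xi\cap\lambda=\xi\}$. Fix $\xi_0<\lambda$ with $X\setminus\xi_0\subseteq D$, and take one of these $\nu$ above $\xi_0$ for which the conclusions of the lemma hold. Then $\pi_\nu(y_\nu)$ is a club in $\lambda$ which belongs to $H_\zeta$ for some $\zeta<\nu$, so it contains $D\setminus\zeta$. Its intersection with $\nu$ is $y_\nu$. Hence $X\cap\nu\subseteq^*y_\nu$, a contradiction.
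\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cof}]
Let $T$ be the stationary set of $\nu\in S$ which are regular in $K$ and satisfy $2^\nu=\nu^+$. For $\nu\in T$, list the codes at $\nu$ which belong to $V$ as $x^\nu_\iota$, with indices $\iota<\nu^+$. Define
\[
d(\nu,\zeta)=\sup_{\iota<\zeta}v_{x^\nu_\iota}(\zeta)<\nu^+\qquad(\zeta<\nu^+),
\]
and put $d(\nu,\zeta)=0$ for $\nu^+\le\zeta<\lambda$. For $\alpha<\lambda^+$, let $w(\alpha)$ be the least $\gamma$ such that $f_\gamma(\nu)>d(\nu,f_\alpha(\nu))$ for stationarily many $\nu\in T$. It exists by Lemma~\ref{lem:bound}, and
\begin{equation}\label{eq:w}
\gamma<w(\alpha)\iff f_\gamma(\nu)\le d(\nu,f_\alpha(\nu))\text{ for almost all }\nu\in T.
\end{equation}

\begin{claim}\label{cl:ground}
If $x=(X,c)\in V$ is a code at $\lambda$, then $v_x(\alpha)\le w(\alpha)$ for all sufficiently large $\alpha<\lambda^+$.
\end{claim}
\begin{proof}[Proof of claim]
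For almost all $\nu\in T$ we have $x\restrict\nu=x^\nu_{\iota(\nu)}$ for some $\iota(\nu)<\nu^+$. By Lemma~\ref{lem:bound}, every sufficiently large $\alpha$ satisfies $\iota(\nu)<f_\alpha(\nu)$ for almost all $\nu\in T$. Fix such an $\alpha$, and suppose that $\gamma<\gamma_1=v_x(\alpha)$. For almost all $\nu$,
\begin{align*}
f_{\gamma_1}(\xi)&>c(\xi,f_\alpha(\xi))&&\text{for cofinally many }\xi\in X\cap\nu,\\
f_{\gamma}(\xi)&\le c(\xi,f_\alpha(\xi))&&\text{for all sufficiently large }\xi\in X\cap\nu.
\end{align*}
Apply Lemma~\ref{lem:reflect}(2) to $\alpha$, $\gamma$ and $\gamma_1$. The first line then shows that $v_{x\restrict\nu}(f_\alpha(\nu))>0$, and the second, with~\eqref{eq:value}, gives
\[
f_\gamma(\nu)<v_{x\restrict\nu}(f_\alpha(\nu))\le d(\nu,f_\alpha(\nu))
\]
for almost all $\nu\in T$. Thus $\gamma<w(\alpha)$.
\end{proof}

Now let $g\subseteq\col(\omega,\lambda)$ be generic over $V$.

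\begin{claim}\label{cl:generic}
The conclusion of Claim~\ref{cl:ground} holds for all codes $x=(X,c)\in V[g]$ at $\lambda$.
\end{claim}
\begin{proof}[Proof of claim]
Let $p_0\in g$ force that a name $(\dot X,\dot c)$ for $x$ is a code. For $p\le p_0$, let $X_p$ be the set of $\xi$ which some extension of $p$ forces into $\dot X$. For $\xi\in X_p$, let $c_p(\xi,\zeta)$ be the least $\tau$ such that some extension of $p$ forces $\xi\in\dot X$ and $\dot c(\xi,\zeta)=\tau$.

The set of $p$ for which $x_p=(X_p,c_p)$ is a code is open, and we check that it is dense below $p_0$. If it has no member below $q\le p_0$, choose for each $p\le q$ a $K$-club $D_p$ with $X_p\not\subseteq^*D_p$. These $\lambda$ sets lie in a single $K|\beta$ with $\beta<\lambda^+$. So a diagonal intersection gives a $K$-club $D$ with $D\subseteq^*D_p$ for all $p\le q$. Some $p\le q$ forces $\dot X\setminus\xi_0\subseteq D$ for a fixed $\xi_0<\lambda$. Then $X_p\subseteq^*D_p$, a contradiction.

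Take $p_1\in g$ in this set, and let $\alpha$ be large enough that $v_{x_p}(\alpha)\le w(\alpha)$ for all of the $\lambda$ many conditions $p\le p_1$. Suppose that $\gamma<v_x(\alpha)$. There are $\xi_0<\lambda$ and $p\le p_1$ in $g$ such that $p$ forces $f_\gamma(\xi)\le\dot c(\xi,f_\alpha(\xi))$ for all $\xi\in\dot X\setminus\xi_0$. Then $f_\gamma(\xi)\le c_p(\xi,f_\alpha(\xi))$ for all $\xi\in X_p\setminus\xi_0$. Moreover $v_{x_p}(\alpha)>0$, because $v_x(\alpha)>0$, $X\subseteq X_p$, and $c_p\le c$ on $X\times\lambda$. By~\eqref{eq:value}, $\gamma<v_{x_p}(\alpha)\le w(\alpha)$.
\end{proof}

Since $2^\mu<\lambda$, the set $\ps(S)\cap V$ is countable in $V[g]$. So there is a cofinal $X^*\subseteq T$ in $V[g]$ such that $X^*\subseteq^*D$ for every club $D\subseteq\lambda$ in $V$. Restricting $d$ to $X^*\times\lambda$, we obtain codes
\[
x^*=(X^*,d)\qquad\text{and}\qquad x^{**}=(X^*,d+1).
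\]
By Lemma~\ref{lem:bound}, $v_{x^*}$ and $v_{x^{**}}$ are nowhere zero. By~\eqref{eq:value} and~\eqref{eq:w}, $w\le v_{x^*}$. Hence Claim~\ref{cl:generic} shows that $x^*$ is maximal in $V[g]$, and that
\begin{equation}\label{eq:max}
v_{x^{**}}(\alpha)\le w(\alpha)=v_{x^*}(\alpha)\quad\text{for all sufficiently large }\alpha.
\end{equation}

Fix $\alpha$ satisfying~\eqref{eq:max}, and put $\gamma=w(\alpha)>0$ and $t(\nu)=d(\nu,f_\alpha(\nu))$. We show that $\mu\le\cof^K(\gamma)<\lambda$. If $\gamma=\gamma'+1$, then $f_\gamma(\nu)=f_{\gamma'}(\nu)+1\le t(\nu)+1$ for almost all $\nu\in T$. This gives $\gamma<v_{x^{**}}(\alpha)$, contrary to~\eqref{eq:max}. So $\gamma$ is a limit ordinal.

Let $\chi=\cof^K(\gamma)\le\lambda$, and let $\seq{\gamma_i\mid i<\chi}\in K$ be increasing and cofinal in $\gamma$. Lemma~\ref{lem:hull}(2), with this sequence as $z$, shows that for almost all $\nu$ the sequence $\seq{f_{\gamma_i}(\nu)\mid i<\min(\chi,\nu)}$ is increasing and cofinal in $f_\gamma(\nu)$. Thus for stationarily many $\nu\in T$ there is $i(\nu)<\min(\chi,\nu)$ with $f_{\gamma_{i(\nu)}}(\nu)>t(\nu)$. If $\chi<\mu$ or $\chi=\lambda$, then $i(\nu)$ is bounded by a fixed $i<\chi$ on a stationary set, by $\mu$-completeness or by Fodor's lemma respectively. Then $f_{\gamma_i}(\nu)>t(\nu)$ for stationarily many $\nu\in T$, contrary to $\gamma_i<w(\alpha)$.

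So $\cof^K(v_{x^*}(\alpha))\in[\mu,\lambda)$ for all sufficiently large $\alpha<\lambda^+$. Some value is taken unboundedly often, and hence $\mu\le\theta(\lambda)<\lambda$.
\end{proof}

\begin{corollary}\label{cor:S5}
There are fixed sentences $s_k$, for $k<\omega$, which are independent switches whenever there is no inner model with a Woodin cardinal and $2^\nu=\nu^+$ for all sufficiently large singular strong limit cardinals $\nu$. Under these hypotheses $\Force(V,\col)\subseteq S5$.
\end{corollary}
\begin{proof}
Let $R$ be the class of ordinals $\tau$ such that $\theta(\lambda)=\tau$ for arbitrarily large $\lambda$. This class is the same in $V$ and in every $V^\lambda$. We claim that it is unbounded. Otherwise take a large regular $\mu$ with $R\subseteq\mu$, and for $\tau\ge\mu$ let $b(\tau)=\sup\{\lambda\mid\theta(\lambda)=\tau\}$. Choose a strong limit $\lambda>\mu$ of cofinality $\mu$ which is closed under $b$. By Theorem~\ref{thm:cof}, $\mu\le\theta(\lambda)<\lambda$, so $\lambda\le b(\theta(\lambda))<\lambda$, which is absurd.

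Let $s_k$ say that $\theta$ is the $n$th member of $R$ for some $n<\omega$ whose $k$th binary digit is~$1$. Every finite pattern of truth values of the $s_k$ occurs in $V^\lambda$ for arbitrarily large $\lambda$. The last assertion follows by~\cite{HLL}.
\end{proof}

\section{The strength of having no switches}\label{sec:lower}

We continue to assume that there is no inner model with a Woodin cardinal. The lower bounds will follow from Corollary~\ref{cor:S5} and the next result.

\begin{proposition}\label{prop:GCH}
There is a fixed finite set $\Phi$ of sentences such that, if no member of $\Phi$ is a switch, then $2^\nu=\nu^+$ for all sufficiently large $\nu$.
\end{proposition}

The set $\Phi$ consists of CH and the finitely many parameter-free sentences which are transferred between collapses in the proof below. Fix an infinite cardinal $\nu_0$ such that each of them has the same truth value in all $V^\nu$ with $\nu\ge\nu_0$. Until the proposition is proved, $\nu$ ranges over cardinals at least $\nu_0$.

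CH holds in $V^\nu$ if and only if $2^\nu=\nu^+$, so it is enough to find one $\nu$ with $2^\nu=\nu^+$. Suppose that some set of ordinals $A$ belongs to no inner model with a measurable cardinal above $\sup A$. Then the Dodd--Jensen covering theorem~\cite{DJ}, relativized to $A$, gives $2^\nu=\nu^+$ for all singular strong limit $\nu>\sup A$, and we are done. So we may assume:
\begin{equation}\label{eq:meas}
\text{each $V_\gamma$ lies in an inner model with a measurable cardinal above $\gamma$.}
\end{equation}

We begin with Welch's observation from~\cite{GM}. For singular $\nu$, the model $V^\nu$ satisfies that $\omega_1$ is a successor cardinal of $K$. So this holds for all $\nu$, and there is a $K$-cardinal $\nu^*\in[\nu,\nu^+)$ with $\nu^+=(\nu^*)^{+K}$. Put $C=\{\nu^*\mid\nu\ge\nu_0\}$. Note that $\nu^*=\nu$ for singular $\nu$, and that $\nu^*$ is the $\omega^*$ of $V^\nu$.

The next lemma is essentially due to Golshani and Mitchell. We will apply it to just three definitions.

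\begin{lemma}\label{lem:constant}
Let $\sigma$ be a parameter-free definition of an ordinal, and let $\sigma(\nu)$ be its value in $V^\nu$. If $\sigma(\nu)<\nu^*$ for some $\nu$, then $\sigma(\nu)$ is constant, with value less than $\nu_0^+$.
\end{lemma}
\begin{proof}
The inequality $\sigma(\nu)<\nu^*$ transfers to all $\nu$. If $\sigma(\nu')<\sigma(\nu)$ for some $\nu<\nu'$, then ``some collapse decreases $\sigma$'' holds in every $V^\nu$, which gives an infinite descending sequence of ordinals. So $\sigma$ is nondecreasing. If it were unbounded, there would be a singular $\lambda$ with $\sigma(\lambda)\ge\lambda=\lambda^*$. Hence it is eventually constant, and ``no collapse changes $\sigma$'' transfers to $V^{\nu_0}$.
\end{proof}

Suppose that $\eta$ is inaccessible in $K$ and $A\in\ps(\eta)\cap K$. Say that $\kappa<\eta$ is \emph{$A$-strong below $\eta$} if for each $\zeta<\eta$ there is an extender $F\in K|\eta$ over $K$, with critical point $\kappa$, such that $i_F(\kappa)>\zeta$, $K|\zeta\subseteq\ult(K,F)$ and $i_F(A\cap\kappa)\cap\zeta=A\cap\zeta$. As $\eta$ is not Woodin in $K$, there is an $A$ for which no such $\kappa$ exists. Let $A_\eta$ be the $K$-least one.

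\begin{lemma}\label{lem:cohere}
Every member of $C$ is inaccessible in $K$, and $A_\eta=A_{\eta'}\cap\eta$ whenever $\eta<\eta'$ are in $C$.
\end{lemma}
\begin{proof}
Each $\nu^*$ is a limit cardinal of $K$, since this holds for singular $\nu$. If some $\nu^*$ were singular in $K$, then $\cof^K(\nu^*)$ would be constant and less than $\nu_0^+$ by Lemma~\ref{lem:constant}. This fails when $\nu$ is singular of cofinality $\nu_0^+$.

Let $\sigma(\nu)$ be the least $\xi<\nu^*$ at which $A_{\nu^*}$ differs from some $A_{\eta'}$ with $\nu^*<\eta'\in C$, and let $\sigma(\nu)=\nu^*$ if there is none. If the second assertion fails, then $\sigma$ has a constant value $\xi_0$ by Lemma~\ref{lem:constant}. The sentence ``$\sigma\in A_{\omega^*}$'' has the same truth value in every $V^\nu$. So all the sets $A_{\nu^*}$ agree at $\xi_0$, a contradiction.
\end{proof}

From the proof of the covering lemma we need only the fact that the collapse of $K$ does not move. It comes from~\cite[\S3]{MSS}; for the form below see~\cite{MS} and \cite[Theorem~2.1]{SZ}.

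\begin{theorem}[Mitchell, Schimmerling and Steel]\label{thm:MSS}
Suppose that $U$ is a normal measure on $\Omega$ and that there is no inner model with a Woodin cardinal. Let $\lambda<\Omega$ be a singular cardinal which is regular in $K$, and let $\Omega_0\in(\lambda^{++},\Omega)$ be regular. Let $W$ be the standard soundness witness for $K|\Omega_0$, a universal weasel extending $K|\Omega_0$. Suppose that $\pi\colon N\to(H_{\Omega^+},\in,U)$ is elementary, where $N$ is transitive, ${}^\omega N\subseteq N$ and $|N|<\lambda$. Suppose also that $\ran(\pi)$ contains $\lambda$, $\Omega_0$ and $W$, and is cofinal in $\lambda$. Then the coiteration of $W$ with $\pi^{-1}(W)$ uses no extender of length less than $\pi^{-1}(\Omega_0)$ on the side of $\pi^{-1}(W)$. Thus the last model on the side of $W$ extends $\pi^{-1}(K|\Omega_0)$.
\end{theorem}

Fix a strong limit cardinal $\delta>\nu_0$. Call a nonempty set $a$ of regular cardinals \emph{small} if $|a|<\delta<\min(a)$.

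\begin{lemma}\label{lem:tight}
Let $a$ be a small set of successor cardinals with no largest member, and let $\lambda=\sup a$. Then $\cof(\prod a/D)\le\lambda^+$ for every ultrafilter $D$ on $a$ which contains no bounded subset of $\lambda$.
\end{lemma}
\begin{proof}
The cardinal $\lambda$ is singular, so $\lambda\in C$. Let $\rho=|a|$ and $I=\{\eta\in C\mid\eta^{+K}\in a\}$, so that $a=\{\eta^{+K}\mid\eta\in I\}$. Given sets $Y_\eta\in\ps(\eta)\cap K$ for $\eta\in I$, we will find a sequence $\seq{B_\zeta\mid\zeta<\lambda}\in K$ of subsets of $\lambda$ such that
\begin{equation}\label{eq:tight}
Y_\eta\in\{B_\zeta\cap\eta\mid\zeta<\eta\}\quad\text{for all sufficiently large }\eta\in I.
\end{equation}
This suffices. There are only $\lambda^+$ such sequences, and each determines a member of $\prod a$, whose value at $\eta^{+K}$ is the supremum of the order types coded by the sets $B_\zeta\cap\eta$ with $\zeta<\eta$. By~\eqref{eq:tight} these functions are cofinal modulo bounded sets.

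By~\eqref{eq:meas}, there is an inner model with a measurable cardinal $\Omega$ which contains $V_\gamma$, for some $\gamma<\Omega$ much larger than $\lambda$. The core model has a local inductive definition (\cite[\S6]{CMIP}, \cite{JS}) and is generically absolute, so the core model of this inner model agrees with $K$ up to $\lambda^{+3}$. Both~\eqref{eq:tight} and the properties of $C\cap\lambda$ and $A_\lambda$ which we use concern only $V_\gamma$. So we may work in this inner model.

Let $\kappa_0=2^{\rho+\nu_0}$ and $\eta_0=\kappa_0^*$. Take $\pi\colon N\to H_{\Omega^+}$ as in Theorem~\ref{thm:MSS}, with $|N|=\kappa_0$ and ${}^\rho N\subseteq N$. We require that $\ran(\pi)$ includes $\kappa_0+1$ and contains $\eta_0$, $C\cap\lambda$, $A_\lambda$, $I$ and $\seq{Y_\eta\mid\eta\in I}$. Let $\bar K$, $\bar C$ and $\bar A$ be the preimages of $K|\Omega_0$, $C\cap\lambda$ and $A_\lambda$, and use bars for other preimages. Write $\bar\lambda^+$ for $\pi^{-1}(\lambda^+)$, which is the successor of $\bar\lambda$ in both $N$ and $\bar K$. By elementarity, it is enough to prove~\eqref{eq:tight} for the barred objects.

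We have $\eta_0\in\bar C$ and $\crit(\pi)=\eta_0^{+\bar K}<\eta_0^{+K}$. Also $\cof(\bar\lambda)\le\rho<\cof(\bar\lambda^+)$, and therefore
\begin{equation}\label{eq:nocover}
\text{$\ps(\bar\lambda)\cap\bar K$ is not covered by $\rho$ many sets of size $\bar\lambda$ in $\bar K$.}
\end{equation}

Let $\mathcal T$ be the tree on $W$ from Theorem~\ref{thm:MSS}, with models $M_\beta$, extenders $E_\beta$ and embeddings $i_{\beta,\beta'}$. All its extenders have length at least $\crit(\pi)$, and those lengths which lie in $\bar K$ are successor cardinals of $\bar K$. Let $\alpha$ be least such that either $M_\alpha$ is the last model or $\len(E_\alpha)>\bar\lambda$, and put $M=M_\alpha$. Then $\len(E_\beta)<\bar\lambda$ for $\beta<\alpha$, and $M|\bar\lambda^+=\bar K|\bar\lambda^+$.

Let $P\trianglelefteq M$ be the first level of height at least $\bar\lambda^+$ which projects to or below $\bar\lambda$, if there is one. It exists if the branch $[0,\alpha]_{\mathcal T}$ drops in model or degree. If $P$ exists, then it has the same subsets of $\bar\lambda$ as $\bar K$; if not, then $M$ does. As usual, the fine structure of a type~III premouse is that of its squash.

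\begin{claim}\label{cl:proj}
If $P$ exists, then $\rho_{n+1}(P)<\bar\lambda<\rho_n(P)$ for some $n$, and $P=\Hull^P_{n+1}(\bar\lambda\cup\{p\})$, where $p$ is the standard parameter.
\end{claim}
\begin{proof}[Proof of claim]
Let $k$ be least with $\rho_k(P)\le\bar\lambda$. Suppose first that $k>0$. Then $P=\Hull^P_k(\bar\lambda\cup\{p\})$, either by soundness or because $P=M$ and the generators along its branch lie below $\bar\lambda$. If $\rho_k(P)=\bar\lambda$, then the theory of this hull is coded by a set $Z\subseteq\bar\lambda$ whose proper initial segments all belong to $P$, and hence to $\bar K$. Since $\cof(\bar\lambda)\le\rho$, it follows that $Z\in N$. But $Z$ codes a collapse of $\bar\lambda^+$, which is a cardinal of $N$.

If $k=0$, then $P$ is of type~III and its squash has height $\bar\lambda$. The same argument gives a contradiction, with the top extender of $P$ in place of $Z$.
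\end{proof}

The next claim is where the sets $A_\eta$ are used. It rests on the familiar fact that extenders along a branch cohere with any set in the range of the branch embedding, as in~\cite{MaSt}.

\begin{claim}\label{cl:overlap}
Suppose that $\beta_0\le_{\mathcal T}\alpha$, that $(\beta_0,\alpha]_{\mathcal T}$ does not drop, and that $\bar A\in\ran(i_{\beta_0,\alpha})$. If $E$ is used along $(\beta_0,\alpha]_{\mathcal T}$, then no $\eta\in\bar C$ satisfies $\crit(E)<\eta\le\len(E)$.
\end{claim}
\begin{proof}[Proof of claim]
Suppose that $\eta$ does, and let $\kappa=\crit(E)$. The model from which $E$ is taken agrees with $\bar K$ below $\len(E)$, and $\eta$ is a limit cardinal of $\bar K$. So $\eta\le\nu(E)$, where $\nu(E)$ is the natural length of $E$. The preimage of $\bar A$ in the model to which $E$ is applied agrees with $\bar A$ below $\kappa$, and the rest of the branch has critical point at least $\nu(E)$. Hence
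\[
i_E(\bar A\cap\kappa)\cap\eta=\bar A\cap\eta.
\]
By the initial segment condition, $E\restrict\zeta\in\bar K|\eta$ for all $\zeta<\eta$. These extenders witness in $\bar K$ that $\kappa$ is $(\bar A\cap\eta)$-strong below $\eta$. This contradicts Lemma~\ref{lem:cohere} and the elementarity of $\pi$.
\end{proof}

\begin{claim}\label{cl:node}
Suppose that $P=M$ or that $P$ does not exist. For all sufficiently large $\eta\in\bar C$, there is $\beta\le_{\mathcal T}\alpha$ such that $(\beta,\alpha]_{\mathcal T}$ does not drop, $i_{\beta,\alpha}\restrict\eta$ is the identity, $i_{\beta,\alpha}(\eta)\le\bar\lambda$, and every extender used along $[0,\beta]_{\mathcal T}$ has length less than $\eta$.
\end{claim}
\begin{proof}[Proof of claim]
If $\alpha$ is not a limit, take $\beta=\alpha$. Otherwise fix $\beta_0<_{\mathcal T}\alpha$ beyond all drops, with $\bar A,\bar\lambda\in\ran(i_{\beta_0,\alpha})$. For $\eta>\len(E_{\beta_0})$, let $\beta$ be the first node of $[\beta_0,\alpha]_{\mathcal T}$ such that $i_{\beta,\alpha}\restrict\eta$ is the identity. The extenders used between $\beta_0$ and $\beta$ have critical point below $\eta$, so they have length below $\eta$ by Claim~\ref{cl:overlap}. Finally, the preimage of $\bar\lambda$ under $i_{\beta,\alpha}$ is at least $\eta$.
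\end{proof}

For $\eta\in\bar I$ and $\beta$ as in Claim~\ref{cl:node}, the models $M_\beta$, $M$ and $\bar K$ have the same subsets of $\eta$. So $\bar Y_\eta\in M_\beta$ and $i_{\beta,\alpha}(\bar Y_\eta)\cap\eta=\bar Y_\eta$. We now consider two cases.

\smallskip
\emph{Case 1: $P$ exists.} Let $n$ and $p$ be as in Claim~\ref{cl:proj}. For all sufficiently large $\eta\in\bar I$, there is a set $B^\eta\subseteq\bar\lambda$ in $\Hull^P_{n+1}(\eta\cup\{p\})$ with $B^\eta\cap\eta=\bar Y_\eta$. Indeed, if $P$ is $(n+1)$-sound, then $B^\eta=\bar Y_\eta$ works for $\eta\ge\rho_{n+1}(P)$. Otherwise $P=M$, the branch drops, and $n$ is its final degree. For $\beta$ as in Claim~\ref{cl:node}, $M_\beta$ is then the $r\Sigma_{n+1}$ hull of $\eta$ and its standard parameter, so $B^\eta=i_{\beta,\alpha}(\bar Y_\eta)$ works.

The $n$th reduct $Q$ of $P$ is an amenable structure of height $\rho_n(P)\ge\bar\lambda^+$. Its $\Sigma_1$ Skolem function gives a partial function $h\colon\bar\lambda\to\ps(\bar\lambda)$, $\Sigma_1$ over $Q$ in parameters, such that $h[\eta]$ includes $\ps(\bar\lambda)\cap\Hull^P_{n+1}(\eta\cup\{p\})$ for each infinite cardinal $\eta\le\bar\lambda$ of $\bar K$. For $\gamma<\rho_n(P)$, let $h_\gamma$ be the part of $h$ which is witnessed below level $\gamma$ of $Q$. By amenability $h_\gamma\in Q$, and so $h_\gamma\in\bar K$.

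The functions $h_\gamma$ increase with $\gamma$, and their ranges cover $\ps(\bar\lambda)\cap\bar K$. By~\eqref{eq:nocover}, $\cof(\rho_n(P))>\rho$. Hence a single $\gamma$ satisfies $B^\eta\in h_\gamma[\eta]$ for all sufficiently large $\eta\in\bar I$. Extended by empty sets, $h_\gamma$ is the required sequence.

\smallskip
\emph{Case 2: $P$ does not exist.} Then the branch does not drop, and $\bar\lambda$ is regular in $M$. Put $i=i_{0,\alpha}\colon W\to M$.

First we show that $\bar\lambda\notin\ran(i)$. Since $\eta_0^{+M}=\eta_0^{+\bar K}<\eta_0^{+W}$, we have $\alpha>0$ and $\crit(i)<\eta_0$. So the first extender $E$ on the branch satisfies $\crit(E)<\eta_0<\len(E)$. By Claim~\ref{cl:overlap}, $\bar A\notin\ran(i)$. But $\bar A$ is definable from $\bar\lambda$ in $M$, so $\bar\lambda\notin\ran(i)$.

Let $\lambda_0$ be least with $i(\lambda_0)>\bar\lambda$, and put $\xi=\sup i[\lambda_0]$. Next we show that $\xi<\bar\lambda$. Suppose instead that $\xi=\bar\lambda$. The generators along the branch lie below $\bar\lambda$, so there are $\zeta<\lambda_0$, a function $f\colon[\zeta]^{<\omega}\to\lambda_0$ in $W$, and $b\in[i(\zeta)]^{<\omega}$ with $\bar\lambda=i(f)(b)$. By the choice of $\lambda_0$, $\ran(f)$ is cofinal in $\lambda_0$. Then $i(\ran(f))\cap\bar\lambda$ is cofinal in $\bar\lambda$ and has size less than $\bar\lambda$ in $M$, contrary to regularity.

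Let $\mathcal F$ be the set of functions $f\colon[\lambda_0]^{<\omega}\to\ps(\lambda_0)$ in $W$. Every subset of $\bar\lambda$ in $M$ has the form $i(f)(b)$ with $f\in\mathcal F$ and $b\in[\bar\lambda]^{<\omega}$. By Claim~\ref{cl:node}, for all sufficiently large $\eta\in\bar I$ we have
\[
\bar Y_\eta=i(f^\eta)(b^\eta)\cap\eta\quad\text{for some }f^\eta\in\mathcal F\text{ and }b^\eta\in[\eta]^{<\omega}.
\]
For $\gamma<\lambda_0^{+W}$, let $e\in W$ map $\lambda_0$ onto a subset of $\mathcal F$ which includes $\mathcal F\cap W|\gamma$, and define
\[
h_\gamma(\zeta,b)=i(e)(\zeta)(b)\cap\bar\lambda\qquad(\zeta<\xi,\ b\in[\bar\lambda]^{<\omega}).
\]
Then $h_\gamma\in M$, so $h_\gamma\in\bar K$. For each $f\in\mathcal F\cap W|\gamma$ there is $\zeta<\xi$ such that $h_\gamma(\zeta,b)=i(f)(b)\cap\bar\lambda$ for all $b$. Thus the ranges of any cofinal family of the $h_\gamma$ cover $\ps(\bar\lambda)\cap\bar K$, and~\eqref{eq:nocover} gives $\cof(\lambda_0^{+W})>\rho$. Choose $\gamma$ with all $f^\eta\in W|\gamma$. For sufficiently large $\eta\in\bar I$ we then have $\bar Y_\eta=h_\gamma(\zeta,b^\eta)\cap\eta$ for some $\zeta<\xi<\eta$. Reindexed by G\"odel pairing, $h_\gamma$ is the required sequence.
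\end{proof}

Lemma~\ref{lem:tight} says nothing about products of weakly inaccessible cardinals. To handle these we use the following results of Shelah~\cite{Shelah}, in which $a$ is small.
\begin{enumerate}
\item[(a)] $\pcf(a)$ has a largest member, $|\pcf(a)|\le2^{|a|}$, and $\pcf(\pcf(a))=\pcf(a)$.
\item[(b)] Suppose that $D$ is an ultrafilter on $a$ with limit $\kappa$, and that $\chi$ is regular with $\kappa<\chi<\cof(\prod a/D)$. Then $\chi\in\pcf(a')$ for some small $a'\subseteq\kappa$ with $|a'|\le|a|$. See~\cite[\S2]{BM}.
\item[(c)] There are transitive generators $G_\chi\subseteq\pcf(a)$ for $\chi\in\pcf(a)$. That is, $\max\pcf(G_\chi)=\chi$; if $b\subseteq\pcf(a)$ and $\chi=\max\pcf(b)$, then $\pcf(b\setminus G_\chi)\subseteq\chi$; and $G_{\chi'}\subseteq G_\chi$ whenever $\chi'\in G_\chi$. See~\cite[Chapter~24]{Jech}.
\item[(d)] If $\lambda$ is a singular strong limit of uncountable cofinality, then $2^\lambda=\pp(\lambda)$. See~\cite[Theorem~9.1.3]{HSW}. Here $\pp(\lambda)$ is the supremum of the cardinals $\cof(\prod b/D)$, where $b\subseteq\lambda$ is a set of $\cof(\lambda)$ regular cardinals and the ultrafilter $D$ contains no bounded subset of $\lambda$.
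\end{enumerate}

\begin{lemma}\label{lem:pcf}
If $a$ is small, then $\max\pcf(a)<(\sup a)^{+\delta}$.
\end{lemma}
\begin{proof}
Take a counterexample with $\kappa=\sup a$ minimal, and an ultrafilter $D$ with $\cof(\prod a/D)\ge\kappa^{+\delta}$. Then $D$ is nonprincipal, and by minimality it contains no bounded subset of $\kappa$. So $\kappa$ is singular, of cofinality $\mu<\delta$.

If $\delta<\kappa'$, then all regular cardinals in $(\kappa',\kappa'^{+\delta})$ are successors. So Lemma~\ref{lem:tight} implies that $\kappa'^{+\delta}<\kappa$ for all cardinals $\kappa'\in(\delta,\kappa)$. By minimality, every small set $b$ which is bounded in $\kappa$ now satisfies
\begin{equation}\label{eq:succ}
\pcf(b)\subseteq\kappa,\quad\text{and}\quad\pcf(b)\setminus b\text{ consists of successor cardinals.}
\end{equation}
For the second assertion, note that if $\chi\in\pcf(b)\setminus b$, then $\chi\in\pcf(b\cap\chi)$, and so $\kappa'<\chi<\kappa'^{+\delta}$ for $\kappa'=\sup(b\cap\chi)$.

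Let $\rho=(2^\mu)^+<\delta$. By~(b), there is a small $a^*\subseteq\kappa$ such that $\pcf(a^*)$ contains $\kappa^{+\alpha+1}$ for all $\alpha<\rho$. Fix transitive generators $G_\chi$ for $\pcf(a^*)$.

Every $b\subseteq a^*$ which is bounded in $\kappa$ is covered by a finite set together with finitely many $G_\chi$, where each $\chi$ is a successor cardinal below $\kappa$. This follows by induction on $\chi=\max\pcf(b)<\kappa$. If $\chi$ is a successor, remove $G_\chi$ from $b$. Otherwise remove the single point $\chi$, which lowers $\max\pcf$ by~\eqref{eq:succ}.

Since $a^*$ is the union of $\mu$ bounded sets, it follows that
\[
a^*\subseteq s\cup\bigcup_{\chi\in t}G_\chi,
\]
where $s\subseteq a^*$, $|s|,|t|\le\mu$, and $t\subseteq\pcf(a^*)\cap\kappa$ consists of successor cardinals. By Lemma~\ref{lem:tight} and~\eqref{eq:succ}, $\pcf(t)\subseteq\kappa^++1$. Hence $t$ is covered by finitely many $G_\chi$ with $\chi\le\kappa^+$. By transitivity, the same generators cover $\bigcup_{\chi\in t}G_\chi$. So every member of $\pcf(a^*)$ above $\kappa^+$ belongs to $\pcf(s)$. There are at least $\rho$ such members, while $|\pcf(s)|\le2^\mu<\rho$, a contradiction.
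\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:GCH}]
Define $\sigma$ by $2^{\aleph_0}=\aleph_\sigma$, so that $2^\nu=\nu^{+\sigma(\nu)}$. Let $\mu=\nu_0^+$, and take a strong limit $\lambda>\delta$ of cofinality $\mu$. By~(d) and Lemma~\ref{lem:pcf}, $\sigma(\lambda)\le\delta<\lambda$. So Lemma~\ref{lem:constant} shows that $\sigma$ is constant, with value less than $\mu$.

It follows that $\lambda'=\delta^{+\mu}$ is a strong limit of cofinality $\mu$. All regular cardinals between $\delta$ and $\lambda'$ are successors, so~(d) and Lemma~\ref{lem:tight} give $2^{\lambda'}=\pp(\lambda')=\lambda'^+$. Hence $2^\nu=\nu^+$ for all $\nu\ge\nu_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
List $\Phi\cup\{s_0\}$ as $\phi_0,\dots,\phi_m$. If there is no inner model with a Woodin cardinal, then some $\phi_j$ is a switch, by Proposition~\ref{prop:GCH} and Corollary~\ref{cor:S5}. The assertion that $\phi_j$ is a switch is first order, and has the same truth value in $V$ and in every $V^\lambda$. Let $\psi$ be the disjunction, over $j\le m$, of the sentences ``$\phi_j$ is the first switch on the list, and $\phi_j$ holds''.
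\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bounds]
Clause~(1) is immediate from Theorem~\ref{thm:switch}. For clause~(2), let $\kappa$ be the least inaccessible cardinal. It remains so in $V^\lambda$ for $\lambda<\kappa$. Apply the hypothesis to the sentence ``$\psi$ holds in $V_\kappa$, where $\kappa$ is the least inaccessible''. This shows that $\psi$ is not a switch over $V_\kappa$. By Theorem~\ref{thm:switch} in $V_\kappa$, there are $\delta<\kappa$ and $A\subseteq\delta$ such that $\delta$ is Woodin in $L_\kappa[A]$. In $L[A]$, then, $\delta$ is Woodin and $\kappa$ is inaccessible.
\end{proof}

\section{Questions}

Theorem~\ref{thm:switch} produces only one switch, and we obtain infinitely many independent ones only under the cardinal arithmetic hypothesis of Corollary~\ref{cor:S5}. Does $\Force(V,\col)\subseteq S5$ hold whenever there is no inner model with a Woodin cardinal? Our proof of GCH requires that all sufficiently large collapses agree on $\Phi$, and it does not apply if they merely fall into finitely many types.

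Golshani and Mitchell also asked about the intermediate property $\mathrm{HL}^*$, which asserts that there is a club $C$ in an inaccessible cardinal $\kappa$ such that $(V^\lambda,C\setminus\lambda)\equiv(V,C)$ for all $\lambda\in C$. If the singular cardinal hypothesis holds below $\kappa$, then $\mathrm{HL}^*$ also implies that there is an inner model with a Woodin cardinal. For otherwise, by Theorem~\ref{thm:cof} and Fodor's lemma, the function $\theta(\lambda)$ takes at least two values on unbounded subsets of $C$. The sentence saying that $\theta$ is the least such value is then true for some $\lambda\in C$ and false for others. We do not know the strength of $\mathrm{HL}^*$ without the singular cardinal hypothesis.

\end{document}
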